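\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}

\begin{document}
\begin{frontmatter}
\title{On optimal foraging with arbitrary flight distance distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random foraging is usually optimized within a family of flight distance distributions, such as the L\'evy or tempered L\'evy family. In this paper, we optimize over all distributions for sparse revisitable targets. Let $\lambda$ be the mean free path and $b>1$ the restart distance, both in units of the vision distance, and let $1/\eta$ be the mean distance flown to the next detection. We prove that the best value of $\lambda\eta$ in the plane is $(\ln\lambda+O(\ln\ln\lambda))/(2\ln b)$, and that in dimension $d\ge3$ it tends to $1/(1-b^{2-d})$. Two flight distances suffice to reach these values, and correlated or time-dependent distances cannot improve them. We also prove that $\lambda\eta$ is bounded for planar tempered L\'evy flights, uniformly in the exponent and the tempering rate. Hence, however it is tuned, that family misses the optimum by a factor of order at least $\ln\lambda$.
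\end{abstract}
\end{frontmatter}

\section{Introduction}
A forager that does not know where its food lies must divide its effort between staying near the last find and moving to new ground. The standard model of this choice is due to Viswanathan et al.\ \cite{V99}. The forager makes straight flights in random directions and detects any target within its vision distance. Its strategy is the distribution of the flight distance. If targets are destroyed when found, straight motion is best. If they can be revisited, the problem is much harder.

Most studies consider the power law $p(l)\sim l^{-\mu}$, for which $\mu\approx2$ was proposed as the optimum in \cite{V99}. Levernier et al.\ \cite{L20} found by scaling arguments and simulation that, in dimension $d\ge2$, the efficiency of a L\'evy flight is linear in the target density. Its gain over straight motion is then bounded as the targets become sparse. Buldyrev et al.\ \cite{B21} and Caram\^es et al.\ \cite{C22} argued that $\mu=2$ is still the best exponent when the search restarts at a small relative distance $\delta$ outside the vision range, with a gain of order $\delta^{-1/2}$. Rigorous support for $\mu=2$ is available in a different model, where detection occurs only between flights \cite{GK21}. Chen et al.\ \cite{C18} introduced the tempered distribution $p(l)\sim\e^{-\rho l}l^{-\mu}$ into foraging. From a diffusion estimate and simulations they concluded that smaller $\rho$ and $\mu$ are better, and they asked for the optimal strategy among other distributions.

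Mixtures of short and long flights have long been proposed as an alternative \cite{PJ08,BC15,F21}. The closest analytical work is that of Campos et al.\ \cite{C15}. They solved the one-dimensional problem for mixtures of exponentials, found that two scales can beat L\'evy flights, checked numerically that a third scale does not help, and expected the same in higher dimensions. In the plane, Mu\~noz-Gil et al.\ \cite{M24} obtained by reinforcement learning distributions that slightly beat the best bi-exponential ones at the density simulated. They described the optimal strategy as an open problem.

In this paper, we solve that problem in the sparse limit for every $d\ge2$, including the leading constant. The two-scale strategy is taken from the works above. Our contributions are an upper bound valid for all strategies, a choice of the two scales that matches it, and a uniform bound for the tempered L\'evy family. In particular, the optimal planar efficiency at target density $\phi$ is of order $\phi\ln(1/\phi)$, whereas no tempered L\'evy flight exceeds order $\phi$.

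Section \ref{sec2} describes the model. Section \ref{sec3} determines the optimal efficiency, and Section \ref{sec4} compares it with that of tempered L\'evy flights. Conclusions are drawn in Section \ref{sec5}.

\section{Basic definitions and model description}\label{sec2}
We use the non-destructive model of \cite{V99} in $\mathbb R^d$, $d\ge2$, with the restart rule of \cite{L20}. The vision distance $r_v$ is the unit of length.
\begin{itemize}
\item[(1)] The last target found is at the origin and remains available. The forager restarts at a point $x$ with $|x|=b>1$, from which no target is visible. The other targets form a Poisson process of density $\phi$ outside the unit ball around $x$.
\item[(2)] Flight $j$ has distance $l_j$ and direction $\theta_j$. The directions are independent and uniform. The search ends as soon as a target is within distance $1$, even in the middle of a flight.
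\end{itemize}
A \emph{strategy} is any random sequence of positive distances $(l_j)$ with infinite sum, independent of the directions and the targets. The $l_j$ need not be independent or identically distributed, and their law may depend on $\phi$ and $b$.

Let $\kappa$ be the volume of the unit ball of $\mathbb R^{d-1}$. The mean free path is $\lambda=(\kappa\phi)^{-1}$, which is $(2\phi)^{-1}$ in the plane. If $T$ is the distance flown until the search ends, the searching efficiency and the gain are
\begin{equation}
\eta=\frac1{\E T},\qquad G=\lambda\eta ,
\end{equation}
where the mean is over the flights and the targets. Thus $\E T$ is the quantity estimated as $N\langle l\rangle$ in \cite{V99,C18}.

It is convenient to continue the path forever, ignoring detections. Write $X_n=x+\sum_{j\le n}l_j\theta_j$, and let $X(t)$ be the position after a distance $t$. Let $\tau$ be the first $t$ at which the path meets the closed unit ball $B$ at the origin, and let $\nu$ be the index of the flight in which this happens. Put $S(t)=\Prob(\tau>t)$. Let $A(t)$ be the volume of the set within distance $1$ of the path up to $t$, minus the volume of $B$. The Poisson void probability gives the standard formula
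\begin{equation}\label{ET}
\E T=\int_0^\infty\E\big[\e^{-\phi A(t)};\,\tau>t\big]\dd t .
\end{equation}
Moreover,
\begin{equation}\label{vol}
A(t+u)\le A(t)+\kappa u,\qquad A(t)\ge\kappa\operatorname{diam}X([0,t]).
\end{equation}
The first bound holds because a straight piece of length $u$ adds at most $\kappa u$. The second follows by slicing the set perpendicularly to a diameter of the path. In particular,
\begin{equation}\label{low}
\E T\ge\int_0^\infty\e^{-t/\lambda}S(t)\dd t .
\end{equation}
Throughout, $\Lambda=\ln\lambda$. The positive constants $c,C$ and those in $O(\cdot)$ depend only on $b$ and $d$, and may change from line to line.

\textbf{Remark}
In the destructive case the condition $\tau>t$ is absent from (\ref{ET}). Then $G\le1$, with equality for straight motion, as is well known \cite{V99,L20}. We therefore study only the non-destructive case.

\section{Searching efficiency with an arbitrary strategy}\label{sec3}
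\begin{theorem}\label{th1}
Fix $b>1$ and let $G^*(\lambda)$ be the supremum of the gain over all strategies. As $\lambda\to\infty$,
\begin{align}
G^*(\lambda)&=\frac{\ln\lambda+O(\ln\ln\lambda)}{2\ln b}, && d=2,\label{main2}\\
G^*(\lambda)&=\frac1{1-b^{2-d}}+O(\lambda^{-1/5}), && d\ge3.\label{main3}
\end{align}
For $d\ge3$, one has $G^*(\lambda)\le1/(1-b^{2-d})$ for every $\lambda$. The values (\ref{main2}) and (\ref{main3}) are reached, within the stated errors, by independent distances with
\begin{equation}\label{two}
\Prob(l=s)=1-\varepsilon,\qquad\Prob(l=2\lambda\Lambda)=\varepsilon,
\end{equation}
where $(s,\varepsilon)=(1/\Lambda,\Lambda/\lambda)$ for $d=2$ and $(s,\varepsilon)=(\lambda^{-1/5},1/\lambda)$ for $d\ge3$.
\end{theorem}

By (\ref{low}), the upper bounds require lower bounds on $S(t)$. We condition on the distances, so that they are deterministic in Sections \ref{s31} and \ref{s32}.

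\subsection{The upper bound in the higher-dimensional case}\label{s31}
Let $g(r)=\ln r$ for $d=2$ and $g(r)=1-r^{2-d}$ for $d\ge3$. The function $g(|y|)$ is harmonic away from the origin and vanishes on $\partial B$. A flight can cross $B$ and end where $g>0$, so discarding the flights that meet $B$ might lower the mean of $g$ below its initial value. The next lemma rules this out.

\begin{lemma}\label{lem1}
For $d\ge2$, $|y|>1$, $l>0$ and a uniform direction $\theta$,
\[
\E\big[g(|y+l\theta|);\ [y,y+l\theta]\cap B=\emptyset\big]\ge g(|y|).
\]
\end{lemma}
\begin{proof}
Let $r_\theta\in(0,\infty]$ be the distance from $y$ to $B$ in direction $\theta$. Since $g(1)=0$, the left side equals
\[
\E\, g\big(|y+\min(l,r_\theta)\theta|\big)=g(|y|)+\int_0^l\E\big[D_r(\theta);\,r_\theta>r\big]\dd r,
\]
where $D_r(\theta)=\partial_r\,g(|y+r\theta|)$. Let $\psi$ be the angle between $\theta$ and $y$. Then $D_r$ has the sign of $r+|y|\cos\psi$. Since $|y+r\theta|$ decreases with $\psi$ for every $r$, the set $\{r_\theta>r\}$ is, up to a null set, a cap $\{\psi<\psi_r\}$.

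If $r>|y|$, then $D_r>0$. If $r<|y|$, then $D_r$ changes sign once as $\psi$ increases, from positive to negative, and its mean over the whole sphere is zero by the mean value property. In both cases its integral over the cap is nonnegative.
\end{proof}

Hence $g(|X_n|)\one_{\{\nu>n\}}$ is a nonnegative submartingale. For $d\ge3$ we have $g\le1$, so $\Prob(\nu>n)\ge g(b)$ for all $n$. Thus $S(t)\ge g(b)$ for all $t$, and (\ref{low}) gives $G\le1/g(b)$.

\subsection{The upper bound in the planar case}\label{s32}
Let $V(t)$ be the sum of the squared lengths of the straight pieces flown up to $t$, including the unfinished one. It is continuous and increasing, and $\E|X(t)|^2=b^2+V(t)$. Shortening the flight in progress at $t$ and using Lemma \ref{lem1}, we get $\ln b\le\E[\ln|X(t)|;\tau>t]$. The bound $|X(t)|\le b+t$ and Jensen's inequality conditional on $\tau>t$ give, respectively,
\begin{equation}\label{crude}
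S(t)\ge\frac{\ln b}{\ln(b+t)},\qquad S(t)\ln\frac{b^2+V(t)}{S(t)}\ge2\ln b .
\end{equation}
The second inequality has the desired constant when $V(t)$ is not much larger than $t$. We now show that once $V$ is much larger than $t$, a return is unlikely.

\begin{lemma}\label{lem2}
For $d=2$, any deterministic distances, $t\ge1$ and $0<t'\le t$,
\[
\Prob(t'<\tau\le t)\le C\big(t/V(t')\big)^{1/6}.
\]
\end{lemma}
\begin{proof}
A flight of distance $l$ has characteristic function $J_0(l|k|)$. We have $J_0(u)=1-u^2/4+O(u^4)$ near zero, $|J_0(u)|<1$ for $u>0$, and $J_0(u)=O(u^{-1/2})$ at infinity. Hence $|J_0(u)|\le(1+cu^2)^{-1/4}$. A sum $Y$ of flights with $\sum l_j^2\ge v$ therefore satisfies
\begin{equation}\label{cf}
|\E\,\e^{ik\cdot Y}|\le(1+cv|k|^2)^{-1/4}.
\end{equation}
We use Fourier smoothing in the manner of Esseen \cite{E66}. If $\xi$ is a standard Gaussian vector, then for every $y$ and $R>0$,
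\begin{align}
\Prob(|Y-y|\le R)&\le C\,\E\,\e^{-|Y-y|^2/(2R^2)}\nonumber\\
&\le C\,\E(1+cv|\xi|^2/R^2)^{-1/4}\le C(R^2/v)^{1/4}.\label{ball}
\end{align}
By (\ref{cf}) and Fourier inversion, the sum of five independent such sums has density at most $C/v$. Also, a flight starting at radius $r>1$ meets $B$ with probability at most $\arcsin(1/r)/\pi\le1/(2r)$.

Write $V(t')=tH^6$. We may assume $H\ge2$. Put $R=H\sqrt t$ and $v=Ht$. We split the path after $t'$ into three parts.

(1) Consider the flight $j$ that is in progress, or ends, at $t'$. Suppose the part already flown has squared length at least $V(t')/2\ge R^2$. A ray from $X_{j-1}$ can first meet $B$ only within distance $|X_{j-1}|$. A first contact after $t'$ in this flight thus requires $|X_{j-1}|\ge R$, and has probability at most $1/(2R)$. Otherwise the earlier flights have sum of squares at least $V(t')/2$. Then (\ref{ball}) bounds the probability by $\Prob(|X_{j-1}|\le R)+1/(2R)\le C/H$.

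(2) Divide the later flights into consecutive groups, closing a group as soon as its sum of squares reaches $v$. A group that never closes is the last one. Consider any of the first five groups. By (\ref{ball}), it starts within $2R$ of the origin with probability at most $C/H$. By Kolmogorov's maximal inequality, its flights other than the closing one move the forager farther than $R$ from that start with probability at most $v/R^2=1/H$. Outside these events, only the closing flight can meet $B$, and it does so with probability at most $1/(2R)$.

(3) If five groups close, the position at their end has density at most $C/v$ and is independent of the later increments. Given these increments, the starting points from which $B$ is met within distance $t$ fill an area at most $\pi+2t$. The probability is thus at most $Ct/v=C/H$.

The three contributions add up to at most $C/H$.
\end{proof}

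For large $t$, let $t'\le t$ be maximal with $V(t')\le t(\ln t)^{12}$. Apply (\ref{crude}) at $t'$, using its first inequality inside the logarithm of the second. This gives $S(t')\ge2\ln b/(\ln t+C\ln\ln t)$. If $t'<t$, Lemma \ref{lem2} gives $S(t')-S(t)\le C(\ln t)^{-2}$. After enlarging $C$,
\begin{equation}\label{sharp}
S(t)\ge\frac{2\ln b}{\ln t+C\ln\ln t}.
\end{equation}
The constants do not depend on the distances, so (\ref{sharp}) holds for every strategy. By (\ref{low}), $1/G\ge(1-1/\lambda)S(\lambda\Lambda)$, which proves the upper bound in (\ref{main2}).

\subsection{The two-scale strategy}\label{s33}
Consider (\ref{two}) with $0<s\le1$, $1/\lambda\le\varepsilon<1$ and $\lambda$ large. Put $\ell=2\lambda\Lambda$, and let $J$ be the number of short flights before the first long one. Define $A'$ in the same way as $A$, but for the path beginning with that long flight. It is independent of the earlier part, and $A(sJ+t)\ge A'(t)$. By (\ref{ET}),
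\begin{equation}\label{split}
\E T\le\frac s\varepsilon+\Prob(\nu>J)\,T_1,\qquad T_1=\E\int_0^\infty\e^{-\phi A'(t)}\dd t .
\end{equation}

The first long flight contributes at most $\lambda$ to $T_1$. For $k\ge1$, let $N_k$ be the number of further flights needed to get farther than $(k+1)\ell$ from its endpoint, and put $N_0=0$. Optional stopping for the squared displacement gives $\varepsilon\ell^2\,\E N_k\le(k+2)^2\ell^2$. By Wald's identity, these flights have mean total distance at most $(k+2)^2(\ell+s/\varepsilon)\le2\ell(k+2)^2$. During flights $N_{k-1}+1,\dots,N_k$ the path has diameter at least $k\ell$. Hence (\ref{vol}) yields
\begin{equation}\label{T1}
T_1\le\lambda+2\ell\sum_{k\ge1}(k+2)^2\lambda^{-2k}\le\lambda+1 .
\end{equation}

It remains to estimate $\Prob(\nu>J)$. Extend the first $J$ flights to an infinite walk $(Y_j)$ with steps of distance $s$, independent of $J$. For $R>b$, let $\omega$ be the first $j$ with $|Y_j|\notin(1,R)$. Then $\E\omega\le(R+1)^2/s^2$, so
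\[
\Prob(\nu>J)\le\Prob(|Y_\omega|\ge R)+\Prob(J<\omega)\le\Prob(|Y_\omega|\ge R)+4\varepsilon R^2/s^2 .
\]
Since $s\le1$, the mean value property makes $g(|Y_{j\wedge\omega}|)$ a martingale. Its negative part is controlled by
\begin{equation}\label{over}
\E\, g^-(|y+s\theta|)\le Cs\,\Prob(|y+s\theta|\le1),\qquad|y|>1 .
\end{equation}
If $|y|-s\ge1/2$, this holds because $g$ is Lipschitz on $[1/2,1]$. Otherwise $s>1/2$, and every $\theta$ within $1/2$ of $-y/|y|$ leads into $B$, so the probability is at least $c$. In that case $\E g^-\le\E g^+\le g(5/2)$, because the mean of $g$ is $g(|y|)>0$. This proves (\ref{over}).

Summing (\ref{over}) over the steps before $\omega$ gives $\E g^-(|Y_{j\wedge\omega}|)\le Cs$. Letting $j\to\infty$, we get $g(R)\Prob(|Y_\omega|\ge R)\le g(b)+Cs$. With (\ref{split}) and (\ref{T1}),
\begin{equation}\label{ach}
\frac1G\le\frac s{\varepsilon\lambda}+\Big(1+\frac1\lambda\Big)\Big(\frac{g(b)+Cs}{g(R)}+\frac{4\varepsilon R^2}{s^2}\Big).
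\end{equation}
We make three choices of the parameters.
\begin{itemize}
\item[(1)] For $d=2$, take $s=1/\Lambda$, $\varepsilon=\Lambda/\lambda$ and $R^2=\lambda/\Lambda^5$. Then $1/G\le2\Lambda^{-1}\ln b+O(\Lambda^{-2}\ln\Lambda)$.
\item[(2)] For $d\ge3$, take $s=1/R=\lambda^{-1/5}$ and $\varepsilon=1/\lambda$. Then $1/G\le g(b)+O(\lambda^{-1/5})$.
\item[(3)] For $d=2$, take $s=1$, with $\varepsilon$ and $R$ as in (1). Then $G\ge c\Lambda$.
\end{itemize}
The first two complete the proof of Theorem \ref{th1}. The third shows that a logarithmic gain does not require flights shorter than $r_v$.

\textbf{Remark}
For $d\ge3$ and $b=1+\delta$, the sparse limit of $G^*$ is asymptotic to $1/((d-2)\delta)$ as $\delta\to0$. This is, in order of magnitude, the square of the gain predicted for the best L\'evy flight in \cite{B21,C22}.

\textbf{Remark}
Suppose that $l_j$ may depend on the past positions, while $\theta_j$ is still uniform given the past and $l_j$. Lemma \ref{lem1} still applies. The bound for $d\ge3$ is therefore unchanged, and in the plane the first inequality in (\ref{crude}) gives $G\le(1+o(1))\Lambda/\ln b$. This value can be reached. Take $l_j=s|X_{j-1}|$ until the radius leaves $(1,R)$, and then fly straight, with $s=1/\Lambda$ and $R=\lambda/\Lambda^3$. As above, the outer exit has probability at most $(\ln b+Cs)/\ln R$. Each flight before the exit raises the conditional mean radius by at least $csl_j$, so their mean total distance is at most $CR/s=C\lambda/\Lambda^2$. Thus, in the sparse limit, knowing the distance to the last target doubles the optimal efficiency in the plane and does not change it for $d\ge3$.

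\section{Comparison with tempered L\'evy flights}\label{sec4}
In this section $d=2$, and the distances are independent with the density of \cite{C18},
\begin{equation}\label{tl}
p(l)=Z^{-1}\e^{-\rho l}l^{-\mu},\qquad l\ge1,\quad\mu\ge1,\quad\rho\ge0,
\end{equation}
where $(\mu,\rho)\ne(1,0)$. The case $\rho=0$ is the standard L\'evy flight.

\begin{theorem}\label{th2}
There is a constant $C$, depending only on $b$, such that $G\le C$ for all $\lambda\ge1$ and all distributions (\ref{tl}). Consequently $G^*(\lambda)/\sup_{\mu,\rho}G\ge c\ln\lambda$ for large $\lambda$.
\end{theorem}

The proof compares the probability of avoiding the last target with the rate at which new area is swept. Within (\ref{tl}), the first cannot be made small without making the second small as well.

Put $L=1/\rho\in(0,\infty]$, $m=\E l$, $F(v)=\Prob(l>v)$ and $Q(u)=\E\min(l,u)^2$. For $v\ge1$, the ratio
\[
w(v)=\frac{F(v)}{p(v)}=\int_0^\infty(1+t/v)^{-\mu}\e^{-t/L}\dd t
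\]
is nondecreasing, and
\begin{equation}\label{mills}
w(v)\le\min\Big\{L,\ \frac v{\mu-1},\ 4v^{3/4}L^{1/4}\Big\}.
\end{equation}
The last bound uses $(1+t/v)^{-\mu}\le(t/v)^{-3/4}$ and $\Gamma(1/4)<4$.

\subsection{Escape from the last target}
Let $\sigma_u$ be the first $j$ with $|X_j|>u$, and put $n(u)=\E(\sigma_u\wedge\nu)$.

\begin{lemma}\label{lem3}
There are $c_1>0$ and $L_0\ge6b$, depending only on $b$, such that:
\begin{itemize}
\item[(a)] $n(u)\ge cu^2/(Q(u)\ln(4u))$ for $u\ge2b$;
\item[(b)] if $\mu\le5/2$, then $S(t)\ge c_1$ for all finite $t\le L^{5/3}$;
\item[(c)] if $\mu\le5/2$ and $L_0\le L<\infty$, then $n(u)\ge cu^2/Q(u)$ for $2b\le u\le L/3$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $f(y)=\min(1,4|y-x|^2/u^2)$ equals $1$ for $|y|>u\ge2b$. By Jensen's inequality, one flight raises its mean by at most $4Q(u)/u^2$. Optional stopping gives
\begin{equation}\label{dyn}
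\Prob(\sigma_u\le\nu)\le4n(u)Q(u)/u^2 .
\end{equation}
Replacing each $l_j$ by $\min(l_j,3u)$ does not change the event $\{\sigma_u\le\nu\}$, and ensures $|X_{\sigma_u}|\le4u$. Lemma \ref{lem1} then gives $\Prob(\sigma_u\le\nu)\ge\ln b/\ln(4u)$, which proves (a).

Now let $\mu\le5/2$ and $1\le v\le L$. We have $p(l)\le\e\,(v/l)^{5/2}p(v)$ for $1\le l\le v$, and $F(v)\ge vp(2v)\ge cvp(v)$. Let $\zeta_v$ be the total distance flown when a single straight piece first reaches length $v$. Then
\begin{equation}\label{zeta}
\E\zeta_v=v+\E[l;\,l<v]/F(v)\le Cv^{3/2}.
\end{equation}
For $1\le t\le L^{5/3}$ take $v=t^{3/5}$. On $\{\zeta_v\le t\}$ we have $V(t)\ge t^{6/5}$. Markov's inequality and Lemma \ref{lem2}, applied conditionally on the distances, give
\[
\Prob(t<\tau\le2t)\le Ct^{-1/10}+Ct^{-1/30}.
\]
Sum this over dyadic intervals starting at $t_0\ge1$, and use (\ref{crude}). For all $t\le L^{5/3}$ we obtain $S(t)\ge\ln b/\ln(b+t_0)-Ct_0^{-1/30}$. A large fixed $t_0$ proves (b).

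A flight of distance at least $3u$ has an endpoint outside the disk of radius $u$, so $\zeta_{3u}<\tau$ implies $\sigma_u\le\nu$. For $3u\le L$, (b) and (\ref{zeta}) give
\[
\Prob(\sigma_u\le\nu)\ge S(L^{5/3})-\Prob(\zeta_{3u}>L^{5/3})\ge c_1-CL^{-1/6}.
\]
For large $L_0$, (\ref{dyn}) now proves (c).
\end{proof}

\subsection{A comparison of starting points}
For $y,y'\notin B$, the transition density of the flights that miss $B$ is
\[
K(y,y')=\frac{p(|y-y'|)}{2\pi|y-y'|}\,\one_{\{[y,y']\cap B=\emptyset\}} .
\]
It is symmetric. We also write $K$ for its integral operator, and $U(r)$ for the value of a radial function $U$ at radius $r$.

\begin{lemma}\label{lem4}
Suppose $L<\infty$ or $\mu\ge5/2$. If $U\ge0$ is radial and $KU\le U$, then
\[
\int_1^\infty F(r-1)U(r)\dd r\le Cm\,U(b).
\]
\end{lemma}
\begin{proof}
\emph{The range $r\le4b$.} Let $q=\Prob(l\le1.1)$. Since $lp(l)$ is nonincreasing, each interval $[1.1^i,1.1^{i+1}]$ has probability at most $q$. As $\Prob(l\le2m)\ge1/2$, it follows that $q\ge c/\ln(2m)$.

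Consider a flight from radius $r>1$ with $l\in[1,1.1]$, at an angle $|\psi|\le\pi/2$ to the outward direction. It misses $B$. Its final radius $r'$ ranges over $[\sqrt{r^2+l^2},r+l]\supset[r+\frac12,r+1]$, and $|{\rm d}r'/{\rm d}\psi|\le l$. So the radial transition density from $r$ to $r'\in[r+\frac12,r+1]$ is at least $q/4$. By symmetry of $K$, the density from $r'$ back to $r$ is at least $(q/4)(r/r')\ge q/8$. Going out and then back gives
\[
U(r)\ge\frac{q^2}{128}\int_{r''>1,\ |r''-r|\le1/4}U(r'')\dd r'' .
\]
Iterate this $j=\lceil24b\rceil$ times from $r=b$. The $j$th iterate of the kernel $\one_{\{|r''-r|\le1/4\}}$ on $(1,\infty)$ is then bounded below on $(1,4b]$. Since $m\ge1$,
\[
\int_1^{4b}U(r)\dd r\le Cq^{-2j}U(b)\le C(\ln(2m))^{2j}U(b)\le Cm\,U(b).
\]

\emph{The range $r>4b$.} We first show that, for $u\ge2b$,
\begin{equation}\label{far}
\int_{2u}^\infty p(r-1)U(r)\dd r\le\frac{C\,U(b)}{n(u)}.
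\end{equation}
Put $b'=\min(b,3/2)$ and $\alpha=1-1/b'$. Suppose $b'\le|y|\le u$, $|y'|\ge2u$, and the angle between $y$ and $y'$ is at most $\alpha$. Both points have projection greater than $1$ on the direction of $y'$, so the segment between them misses $B$. Also
\[
1\le|y'-y|\le|y'|-|y|+\alpha|y|\le|y'|-1 .
\]
Since $p$ decreases on $[1,\infty)$, we get $K(y,y')\ge p(|y'|-1)/(2\pi|y'|)$.

Let $N'$ count the indices $j<\sigma_u\wedge\nu$ with $|X_j|\ge b'$. Stopping the nonnegative supermartingale $U(X_j)\one_{\{\nu>j\}}$ at $\sigma_u$, and summing over the position before the exit, gives
\[
U(b)\ge\E N'\cdot\frac\alpha\pi\int_{2u}^\infty p(r-1)U(r)\dd r .
\]
After each $j<\sigma_u\wedge\nu$, the next direction is within $\pi/3$ of the outward one with probability $1/3$. That flight misses $B$ and ends at radius at least $3/2$, so $j+1$ is counted by $N'$ unless $j+1=\sigma_u$. This exception occurs at most once, and the index $0$ is always counted. Hence $\E N'\ge n(u)/3$, which proves (\ref{far}).

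By (\ref{far}) and (\ref{mills}), the interval $[2u,4u]$ contributes at most $CU(b)w(4u)/n(u)$ to the integral in the lemma, and the whole of $[2u,\infty)$ contributes at most $CU(b)L/n(u)$. Below, $u$ runs through $2b,4b,8b,\dots$. There are three cases.

(1) If $L\le L_0$, use the second bound with $u=2b$ and $n(u)\ge1$.

(2) If $\mu\ge5/2$, then $w(v)\le2v/3$. Thus $F(v)\le v^{-3/2}$ and $Q(u)\le Cu^{1/2}$. By Lemma \ref{lem3}(a),
\[
\sum_u w(4u)/n(u)\le C\sum_u u^{-1/2}\ln(4u)\le C\le Cm .
\]

(3) If $\mu<5/2$ and $L_0<L<\infty$, let $u_*>L/6$ be the largest $u\le L/3$. By Lemma \ref{lem3}(c), it suffices to show that
\[
\sum_{u<u_*}\frac{w(4u)Q(u)}{u^2}+\frac{LQ(u_*)}{u_*^2}\le Cm .
\]
The last term is at most $6m$, since $Q(u)\le um$. Summing geometric series on both sides of $u=l$ gives $\sum_u u^{\gamma-2}Q(u)\le C\,\E l^\gamma$ for $\gamma\in\{3/4,1\}$. If $\mu\ge3/2$, then $w(4u)\le8u$ and the sum is at most $Cm$. If $\mu<3/2$, the last bound in (\ref{mills}) shows that the sum is at most
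\[
CL^{1/4}\,\E l^{3/4}\le CZ^{-1}L^{2-\mu}\,\Gamma(7/4-\mu)\le C\int_L^{2L}lp(l)\dd l\le Cm .\qedhere
\]
\end{proof}

\subsection{The bound on the searching efficiency}
\begin{proof}[Proof of Theorem \ref{th2}]
If $\mu<5/2$ and $L>\lambda$, Lemma \ref{lem3}(b) and (\ref{low}) already give $\E T\ge c\lambda$. We may therefore assume that $\mu\ge5/2$ or $L\le\lambda$. Then
\begin{equation}\label{ml}
\E\int_0^l\e^{-t/\lambda}\dd t\ge cm .
\end{equation}
For $\mu\ge5/2$, this follows from $l\ge1$ and $m\le3$. For $L\le\lambda$, the density $lp(l)/m$ has hazard rate at least $1/L$ on $[1,\infty)$, and so has mean at most $1+L$. Jensen's inequality then gives $\E[l\e^{-l/\lambda}]\ge\e^{-2}m$.

Let $A_n$ be the value of $A$ after $n$ flights. The next flight points away from $B$ with probability $1/2$, independently of its distance. By (\ref{ET}), (\ref{vol}) and (\ref{ml}), for $0<z<1$,
\begin{equation}\label{sum}
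\E T\ge cm\sum_{n\ge0}\E[\e^{-\phi A_n};\nu>n]\ge cm\sum_{n\ge0}z^n\,\E[1-\phi A_n;\nu>n].
\end{equation}
Write $\Prob_y$ for the walk started at $y\notin B$, and define
\[
a_n=\E(A_{n+1}-A_n),\quad W(z)=\sum_{n\ge0}a_nz^n,\quad U(y)=\sum_{n\ge0}z^n\Prob_y(\nu>n).
\]
The function $U=\sum z^nK^n1$ is radial, and $KU\le U$ because $K^{n+1}1\le K^n1$. Put $k(y)=\Prob_y(\nu=1)\le F(|y|-1)/(2|y|)$. By Fubini's theorem and the symmetry of $K$,
\[
a_n=\int_{B^c}\Prob_y(\nu=n+1)\dd y=\int_{B^c}K^nk\dd y=\int_{B^c}k\,K^n1\dd y .
\]
Lemma \ref{lem4} therefore gives
\begin{equation}\label{WU}
W(z)=\int_{B^c}kU\dd y\le\pi\int_1^\infty F(r-1)U(r)\dd r\le Cm\,U(b).
\end{equation}

To handle $A_n$ on the event $\nu>n$, we use a last-visit decomposition of the kind familiar from the range of a random walk \cite{DE51}. Let $A_{j,n}$ be the area within distance $1$ of flights $j+1,\dots,n$, minus $\pi$, with $A_{n,n}=0$. Then $A_n=\sum_{j<n}(A_{j,n}-A_{j+1,n})$. The $j$th term is nonnegative, is independent of the first $j$ flights, and has mean $a_{n-j-1}$, since the law of $A_{j,n}$ is that of $A_{n-j}$. Hence
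\[
\E[A_n;\nu>n]\le\sum_{j<n}\Prob(\nu>j)\,a_{n-j-1},
\]
and (\ref{sum}) becomes $\E T\ge cm\,U(b)\,(1-\phi zW(z))$.

We have $0\le a_n\le2m$. Also $\sum a_n=\infty$ by (\ref{vol}), because the walk is unbounded. So there is $z\in(0,1)$ with $zW(z)=\lambda=1/(2\phi)$. For this $z$, (\ref{WU}) yields
\[
\E T\ge cm\,U(b)\ge cW(z)\ge c\lambda .
\]
Thus $G\le C$. The second assertion follows from Theorem \ref{th1}.
\end{proof}

\textbf{Remark}
For the planar power law with lower cutoff $r_v$, Theorem \ref{th2} proves the upper bound in the linear density law of \cite{L20}. It extends that bound uniformly to tempered flights, even when $\mu$ and $\rho$ are tuned to the density. Lowering $\mu$ or $\rho$, as recommended in \cite{C18}, therefore cannot raise the gain above a constant. Choice (3) in Section \ref{s33} has the same shortest flight and a gain of order $\ln\lambda$.

\section{Conclusion}\label{sec5}
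We have determined the best efficiency of non-destructive foraging over all flight distance distributions when targets are sparse. In the original units, with restart distance $l_c=br_v$, the planar optimum is
\[
\eta^*\sim\frac{r_v\phi}{\ln(l_c/r_v)}\,\ln\frac1{\phi r_v^2},\qquad\phi\to0,
\]
and for $d\ge3$ the optimal gain tends to $1/(1-(r_v/l_c)^{d-2})$. Two flight distances reach these values. In the plane, every tempered L\'evy flight falls short by a diverging factor.

These results concern the mean distance to the next detection, averaged over the Poisson targets, at a fixed restart distance. They do not identify the exact optimizer at moderate density, and they do not treat the correlations between successive searches in one frozen landscape. Both are natural topics for further study.

\end{document}
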